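\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintr}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On the eigenvalue multiplicities of discrete tori:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xie, Zhao and Zhao showed that a nonzero adjacency eigenvalue of a $2$-dimensional discrete torus has multiplicity at most $24$. Their proof, like a later one of Xue, rests on the classification of vanishing sums of four cosines. We give a one-page proof which uses a single Galois automorphism and no classification. We also give a short self-contained proof of their characterization of large multiplicities in higher dimension, where we sharpen the criterion and restore a missing hypothesis. Their long-range and global bounds follow.
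\end{abstract}

\section{Introduction}

On the flat torus $\mathbb{R}^2/\Z^2$, the multiplicities of the Laplacian count representations of integers as sums of two squares, and they are unbounded. On a discrete torus, cosines take the place of squares. For $N\geq 3$, let $T^d_N$ be the Cayley graph of $(\Z/N\Z)^d$ with respect to $\pm e_1,\dots,\pm e_d$. Write $U_N$ for the group of $N$-th roots of unity and put
\[ c(x)=x+x^{-1}. \]
The characters of $(\Z/N\Z)^d$ diagonalize the adjacency matrix, so the multiplicity of $\mu$ as an adjacency eigenvalue is
\[ m_{T^d_N}(\mu)=\sharp\{(x_1,\dots,x_d)\in U_N^d \mid c(x_1)+\cdots+c(x_d)=\mu\}. \]
We denote the set of eigenvalues by $\Spec(T^d_N)$, with $\Spec(T^0_N)=\{0\}$.

Xie, Zhao and Zhao \cite{XZZ} obtained two main theorems on these multiplicities. Our purpose is to prove both directly. The first is in sharp contrast with the flat case.

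\begin{theoremintr}[Corollary \ref{cor24}; {\cite[Theorem 1]{XZZ}}]\label{thmA}
For all $N\geq 3$ and $\mu\neq 0$ we have $m_{T^2_N}(\mu)\leq 24$. The value $24$ is attained.
\end{theoremintr}

The proof in \cite{XZZ} quotes W{\l}odarski's list \cite{W} of all vanishing sums of four cosines of rational angles, and inspects how its entries overlap. Xue \cite{Xue} derives that list from the Poonen--Rubinstein classification of short vanishing sums of roots of unity \cite{PR}, carries out the inspection in detail, and determines the extremal cases. In both proofs the main work lies in the classification.

We count the solutions without finding them. Suppose first that $4\nmid N$, and let $\tau$ be the automorphism which squares the roots of unity of odd order. If $a=c(x)$, $b=c(y)$ and $a+b=\mu$, then
\[ \pm(a^2-2)\pm(b^2-2)=\tau(\mu). \]
Up to order there are three choices of signs, and for $\mu\neq0$ each determines $\{a,b\}$. Each $\{a,b\}$ comes from at most eight points $(x,y)$, and $24=3\cdot 8$. A little linear algebra extends the count to $4\mid N$. The idea of conjugating a root of unity $x$ to $\pm x^2$ is taken from Beukers and Smyth \cite{BS}, whose bound for general curves would give $44$ here.

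The second theorem concerns all dimensions. Let $p_1<\dots<p_s$ be the prime factors of $N$. As in \cite{XZZ}, let $I(0;N)$ be the set of integers $r$ such that $2r=\sum_l b_lp_l$ with all $b_l\in\Z_{\geq0}$ and some $b_l\geq 2$. Throughout the paper,
\[ M=\prod_{p\leq 4d,\ p\text{ prime}}p,\qquad C_d=\big((3d+2)M\big)^d. \]

\begin{theoremintr}[Section \ref{secgeneral}; cf.\ {\cite[Theorem 5]{XZZ}}]\label{thmB}
Let $d\geq 2$ and $\mu\in\Spec(T^d_N)$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] there is $r\in I(0;N)$, $r\leq d$, with $\mu\in\Spec(T^{d-r}_N)$ and $0\in\Spec(T^r_N)$;
\item[(ii)] there is a prime $p\mid N$, $p\leq d$, with $\mu\in\Spec(T^{d-p}_N)$.
\end{itemize}
If they hold, then $m_{T^d_N}(\mu)\geq N$. If they fail, then $m_{T^d_N}(\mu)\leq C_d$. In particular, for $N>C_d$ they are equivalent to $m_{T^d_N}(\mu)\geq N$.
\end{theoremintr}

The requirement $0\in\Spec(T^r_N)$ appears in the informal discussion in \cite{XZZ}, but not in the theorem stated there. It is automatic unless $N\equiv\pm2\pmod{12}$ (Lemma \ref{zero}). It cannot be dropped in general, as Example \ref{counter} shows. Thus we recover the necessity of the criterion of \cite{XZZ} for all $N$, and we determine exactly when it is sufficient.

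The argument in \cite{XZZ} uses Evertse's bound for linear equations in roots of unity \cite{E}, the structure theorems of Lam and Leung \cite{LL}, a separate analysis of the multiplicity of zero, and an induction over decompositions into minimal vanishing sums. We instead subtract one fixed solution from an arbitrary one and sort the terms into cosets of $U_M$. This needs two known facts, due to Mann \cite{Mann} and to Lam and Leung, and we prove both in full. For the latter, a trace inequality replaces the main technical step of \cite{LL}. The only input on cyclotomic fields in this paper is the irreducibility of the cyclotomic polynomials.

Section 2 proves Theorem \ref{thmA} and can be read on its own. Section 3 contains the two facts on vanishing sums, and Section 4 treats the zero eigenvalue. In Section 5 we prove Theorem \ref{thmB} and deduce the long-range and global bounds of \cite{XZZ}.

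\section{Nonzero eigenvalues of $T^2_N$}

Fix $\mu\neq0$. By a \emph{pair} we mean a multiset $\{a,b\}$ with
\[ a=c(x),\qquad b=c(y),\qquad a+b=\mu,\qquad x,y\in U_N. \]
The pair $\{0,\mu\}$, if it occurs, is called \emph{trivial}. Replacing $N$ by $4N$ loses no pairs, so we assume that $N=2^en$ with $n$ odd and $e\geq2$.

Put $K=\Q(U_n)$ and $H=\pm U_n$. Let $\tau$ be the automorphism of $K$ which squares each element of $U_n$. Then
\begin{equation}\label{tau}
\tau(c(x))=\varepsilon\,(c(x)^2-2)\qquad\text{for } x\in\varepsilon U_n,\ \varepsilon=\pm1.
\end{equation}

Representatives of the $2^{e-1}$ cosets of $H$ in $U_N$ span $\Q(U_N)$ over $K$. They form a basis, because $[\Q(U_N):K]=\varphi(N)/\varphi(n)=2^{e-1}$. Hence $\Q(U_N)$ is the direct sum of the distinct spaces
\[ V_x=Kx+Kx^{-1},\qquad x\in U_N, \]
which we call \emph{blocks}. We have $c(x)\in V_x$, and $V_x=V_y$ if and only if $y\in xH\cup x^{-1}H$. The block $V_x$ has dimension one exactly when $x^2\in H$, and it is then $K$ or $Ki$.

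\begin{proposition}\label{three}
For $\mu\neq0$ there are at most three pairs.
\end{proposition}

\begin{proof}
If $\mu$ lies in no block, then $a$ and $b$ must be its two nonzero components, so there is at most one pair. Suppose that $\mu$ lies in a block $V$. Then $V_x=V_y=V$ for every nontrivial pair.

\smallskip
\emph{Case 1: $V=K$.} A nontrivial pair has $x,y\in H$. After interchanging $x$ and $y$ if necessary, their signs in \eqref{tau} are of one of three types:
\begin{equation}\label{types}
\tau(\mu)=\begin{cases}
a^2+b^2-4=\mu^2-2ab-4 & \text{for type }(+,+),\\
4-a^2-b^2=4+2ab-\mu^2 & \text{for type }(-,-),\\
a^2-b^2=\mu\,(a-b) & \text{for type }(+,-).
\end{cases}
\end{equation}
Each line determines $ab$ or $a-b$, so there is at most one pair of each type.

It remains to show that some type is missing when the trivial pair occurs. In that event $\mu=c(z)$ with $z\in H$. Changing all signs if necessary, we take $z\in U_n$, so that $\tau(\mu)=\mu^2-2$. Suppose that there is a pair of type $(+,+)$. By \eqref{types} it has $ab=-1$ and $a^2+b^2=\mu^2+2$, whence
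\[ -1=\tau(ab)=(a^2-2)(b^2-2)=1-2\mu^2. \]
Thus $\mu=\pm1$ and $\tau(\mu)=\mu$. A pair of type $(+,-)$ would now have $a-b=1$ and $a+b=\pm1$, which forces $ab=0$. So no nontrivial pair has this type.

\smallskip
\emph{Case 2: $V=Ki$.} Since $c$ vanishes only at $\pm i$, every pair, trivial or not, has $x,y\in iH$. Inverting $x$ or $y$ if necessary, we take $x,y\in iU_n$. Put $P=2+c(x/y)$ and $Q=2+c(xy)$. From $c(x/y)+c(xy)=ab$ and $c(x/y)c(xy)=a^2+b^2-4$ we get
\[ P+Q=ab+4,\qquad PQ=\mu^2\neq0. \]
So $P$ determines $ab$, and hence the pair. As $x/y\in U_n$ and $xy\in-U_n$, formula \eqref{tau} gives $\tau(P)=(P-2)^2$ and $\tau(Q)=Q(4-Q)$. Therefore
\[ \tau(\mu^2)\,P^2=\tau(P)\tau(Q)\,P^2=\mu^2(P-2)^2(4P-\mu^2). \]
This is a cubic equation for $P$ with leading coefficient $4\mu^2\neq0$, so there are at most three pairs.

\smallskip
\emph{Case 3: $V=K\xi\oplus K\xi^{-1}$ has dimension two, with $\xi\in U_N$.} For a nontrivial pair we may take $x,y\in\xi H$, again by inverting. Then $w=x+y$ is the component of $\mu$ in $K\xi$, so it depends only on $\mu$. It is nonzero because $\mu=w+\overline w$, and $xy=w/\overline w$. This determines $\{x,y\}$. Counting the trivial pair, there are at most two pairs.
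\end{proof}

\begin{corollary}\label{cor24}
We have $m_{T^2_N}(\mu)\leq24$ for all $N\geq3$ and $\mu\neq0$, with equality for $N=60$ and $\mu=2\cos\frac{\pi}{5}$.
\end{corollary}

\begin{proof}
A pair determines $(x,y)$ up to interchanging and inverting the coordinates, so it contributes at most $8$ to the multiplicity. This gives the bound. For equality, note that
\[ \cos\frac{\pi}{5}+\cos\frac{\pi}{2}=\cos\frac{\pi}{3}+\cos\frac{2\pi}{5}=\cos\frac{2\pi}{15}+\cos\frac{8\pi}{15}. \]
Indeed, the first two sums equal $(1+\sqrt5)/4$, and the third is $2\cos\frac\pi3\cos\frac\pi5$. The six angles are distinct multiples of $2\pi/60$ in $(0,\pi)$, so we have three pairs which contribute $8$ each.
\end{proof}

\section{Vanishing sums of roots of unity}

In this section $N$ is any positive integer. For a finite multiset $Z$ in $U_N$, let $|Z|$ be its size and $v(Z)$ the sum of its elements. We say that $Z$ \emph{vanishes} if $v(Z)=0$. A \emph{rotation} is multiplication by a root of unity.

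Let $\ell$ be a prime factor of $N$. Put $\omega=e^{2\pi i/N}$ if $\ell^2\mid N$, and $\omega=e^{2\pi i/\ell}$ otherwise. Then $1,\omega,\dots,\omega^{\ell-1}$ represent the cosets of $U_{N/\ell}$ in $U_N$. So $Z$ is the union of multisets $\omega^jZ_j$, $0\leq j<\ell$, with $Z_j$ in $U_{N/\ell}$. We call the $Z_j$ the \emph{$\ell$-slices} of $Z$. The following observation is classical; see \cite{Mann,CJ,LL}.

\begin{lemma}\label{slices}
If $Z$ vanishes, then $v(Z_0)=\cdots=v(Z_{\ell-1})$. If moreover $\ell^2\mid N$, this common value is $0$.
\end{lemma}

\begin{proof}
We have $\sum_j v(Z_j)\omega^j=0$, and $\omega$ has degree $\varphi(N)/\varphi(N/\ell)$ over $\Q(U_{N/\ell})$. If $\ell^2\mid N$, this degree is $\ell$. Otherwise it is $\ell-1$, and the minimal polynomial of $\omega$ is $1+X+\cdots+X^{\ell-1}$.
\end{proof}

\begin{lemma}[Mann \cite{Mann}]\label{mann}
If $Z$ vanishes and $|Z|\leq4d$, then the part of $Z$ in each coset of $U_M$ in $\mathbb{C}^*$ vanishes.
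\end{lemma}

\begin{proof}
We use induction on $N$. If $N\mid M$, then $Z$ lies in a single coset. Otherwise some prime $\ell\mid N$ satisfies $\ell^2\mid N$ or $\ell>4d$. In both cases all $\ell$-slices vanish by Lemma \ref{slices}, in the second because one slice is empty. The conclusion holds for each slice by induction, and it is preserved by rotations and unions.
\end{proof}

\begin{lemma}[Lam--Leung {\cite[Theorem 5.2]{LL}}]\label{LL}
If a multiset $Z$ in $U_N$ vanishes, then $|Z|$ is a sum of prime factors of $N$, with repetitions allowed.
\end{lemma}

\begin{proof}
We use induction on $N$ and, for fixed $N$, on $|Z|$. We may assume that $Z$ is nonempty, so $N>1$. Consider the $\ell$-slices for the largest prime $\ell\mid N$. If they all vanish, we apply induction to them. If they all have the same size, then $\ell$ divides $|Z|$. By Lemma \ref{slices}, one of these two cases occurs when $N$ is a power of $\ell$.

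In the remaining case, let $p<q$ be the two smallest prime factors of $N$. Let $X$ be a slice of the least size $k$, and let $Y$ be a larger slice. We have $v(X)=v(Y)\neq0$. Cancelling common elements leaves disjoint multisets $X'$ and $Y'\neq\emptyset$ with $v(X')=v(Y')$. If $X'$ is empty, then a rotation of $Y'$ is a nonempty proper vanishing part of $Z$, and we apply induction to it and to its complement. Otherwise, after a common rotation by an element of $U_N$, we have $1\in X'$ and $1\notin Y'$.

Let $t=\varphi(N)^{-1}\operatorname{Tr}_{\Q(U_N)/\Q}$. The primitive $m$-th roots of unity add up to the value of the M\"obius function at $m$. So if $z\in U_N$ has order $m$, then $t(z)=(-1)^j/\varphi(m)$ when $m$ is a product of $j$ distinct primes, and $t(z)=0$ otherwise. In particular $t(1)=1$, and
\[ -\frac1{p-1}\leq t(z)\leq\frac1{(p-1)(q-1)}\qquad\text{for } z\neq1. \]
It follows that
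\begin{equation}\label{trace}
1-\frac{k-1}{p-1}\leq t(v(X'))=t(v(Y'))\leq\frac{|Y|}{(p-1)(q-1)},
\end{equation}
that is, $|Y|\geq(p-k)(q-1)$. Since $\ell\geq q$, we obtain $|Z|\geq(\ell-1)k+|Y|\geq p(q-1)$. The $q$ integers $|Z|-jp$, $0\leq j<q$, are therefore nonnegative, and one of them is divisible by $q$.
\end{proof}

\begin{remark}
The comparison of slices follows the proof of \cite[Theorem 4.8]{LL}. There the lower bound for $|Y|$ comes from \cite[Theorem 4.1]{LL}, which requires its own induction and case analysis. Here it is the single line \eqref{trace}. Averaging over conjugates is a familiar tool for cyclotomic integers; see for instance Cassels \cite{C}.
\end{remark}

\section{The zero eigenvalue of $T^d_N$}

For a prime $p\mid N$ and any $z\in U_N$, we have $\sum_{j=0}^{p-1}c(ze^{2\pi ij/p})=0$. Appending these $p$ coordinates to a solution, with $N$ choices of $z$, gives
\begin{equation}\label{polygon}
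m_{T^{k+p}_N}(\mu)\geq N\cdot m_{T^k_N}(\mu),\qquad\text{and so}\qquad \Spec(T^k_N)\subseteq\Spec(T^{k+p}_N),
\end{equation}
for all $k\geq0$. The next lemma serves only to compare condition (ii) of Theorem \ref{thmB} with the formulation of \cite{XZZ}. Its proof is adapted from that of \cite[Proposition 4.1]{XZZ}.

\begin{lemma}\label{zero}
Let $r\in I(0;N)$. Assume that $0\in\Spec(T^r_N)$ or that $N\not\equiv\pm2\pmod{12}$. Then $0\in\Spec(T^{r-p}_N)\subseteq\Spec(T^r_N)$ for some prime $p\mid N$ with $p\leq r$.
\end{lemma}

\begin{proof}
Let $N$ be odd. By the definition of $I(0;N)$, there is a prime $p\mid N$ such that $2(r-p)=\sum_l b'_lp_l$ with all $b'_l\geq0$. The union of $b'_l$ copies of each $U_{p_l}$ vanishes, has even size, is stable under inversion and does not contain $-1$. So it splits into $r-p$ multisets $\{x,x^{-1}\}$, and $0\in\Spec(T^{r-p}_N)$.

Let $N$ be even, and note that $r\geq2$. Zero is an eigenvalue in every even dimension, and in every dimension if $4\mid N$, since $c(i)=0$. Thus $p=2$ works if $r$ is even or $4\mid N$. If $r$ is odd, any odd prime $p\mid N$ with $p\leq r$ works.

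In the remaining case $r\geq3$ is odd, $4\nmid N$, and every odd $k\leq r$ is prime to $N$. Then $N\equiv\pm2\pmod{12}$, so by assumption $\sum_{j=1}^r c(x_j)=0$ for some $x_j\in U_N$. Galois conjugation gives $\sum_j c(x_j^k)=0$ for all odd $k\leq r$. By the binomial theorem, $\sum_j c(x_j)^k=0$ for the same $k$. As $r$ is odd, Newton's identities yield $\prod_j c(x_j)=0$. Hence some $x_j$ is $\pm i$, contrary to $4\nmid N$.
\end{proof}

\section{General eigenvalues of $T^d_N$}\label{secgeneral}

Let $d\geq 2$ and $\mu\in\Spec(T^d_N)$. By a \emph{solution} we mean a point $x\in U_N^d$ with $\sum_jc(x_j)=\mu$. Fix one solution $y$ and put
\[ E=U_{2M}\cup\bigcup_{j=1}^d\big(y_jU_M\cup y_j^{-1}U_M\big). \]
This set is a union of cosets of $U_M$, it is stable under inversion, and $|E|\leq(2d+2)M$.

\begin{lemma}\label{key}
Let $x$ be a solution, let $\Gamma$ be a coset of $U_M$ not contained in $E$, and let $J=\{j\mid x_j\in\Gamma\cup\Gamma^{-1}\}$. Then $\sum_{j\in J}c(x_j)=0$, and $|J|$ is a sum of prime factors of $N$.
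\end{lemma}

\begin{proof}
The $4d$ roots of unity $x_j,\ x_j^{-1},\ -y_j,\ -y_j^{-1}$ have sum zero. By Lemma \ref{mann}, so do those among them which lie in $\Gamma$. The terms $-y_j^{\pm1}$ lie in $E$, because $-1\in U_M$. Also $\Gamma\neq\Gamma^{-1}$, because $\Gamma\not\subseteq U_{2M}$. So the terms in $\Gamma$ consist of exactly one of $x_j,x_j^{-1}$ for each $j\in J$, and
\[ \sum_{j\in J}x_j^{\varepsilon_j}=0 \]
for suitable signs $\varepsilon_j$. Taking real parts gives the first assertion, and Lemma \ref{LL} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If (ii) holds, then $m_{T^d_N}(\mu)\geq N$ by \eqref{polygon}.

Suppose that $m_{T^d_N}(\mu)>C_d$. Since $C_d\geq|E|^d$, some solution $x$ has a coordinate outside $E$. Apply Lemma \ref{key} to the coset of that coordinate. The set $J$ is nonempty, and deleting the coordinates in $J$ shows that $\mu\in\Spec(T^{d-|J|}_N)$. Write $|J|$ as a sum of prime factors of $N$, and let $p$ be one summand. Applying \eqref{polygon} to each of the other summands gives $\mu\in\Spec(T^{d-p}_N)$. So (ii) holds.

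Finally, (ii) implies (i) with $r=p$. If (i) holds, then Lemma \ref{zero} gives a prime $p\mid N$ with $0\in\Spec(T^{r-p}_N)$, and so $\mu=\mu+0\in\Spec(T^{d-p}_N)$.
\end{proof}

The following example shows that \cite[Theorem 5]{XZZ} needs the hypothesis $0\in\Spec(T^r_N)$.

\begin{example}\label{counter}
Let $N=2\cdot5^k$ with $k\geq1$, and take $d=4$ and $\mu=2$. Since $2\cos\frac\pi5+2\cos\frac{3\pi}5=1$, we have $2\in\Spec(T^4_N)$. Moreover $2\in\Spec(T^1_N)$, and $3\in I(0;N)$ because $6=3\cdot2$. So the criterion printed in \cite{XZZ} holds with $r=3$.

However, $2\notin\Spec(T^2_N)$. Indeed $U_N=\pm U_{5^k}$, and \eqref{types} with $\tau(\mu)=\mu=2$ leaves only the candidates $\{1+\sqrt2,1-\sqrt2\}$, $\{1,1\}$ and $\{\frac32,\frac12\}$. The first has an entry larger than $2$, the second requires $6\mid N$, and the third does not consist of algebraic integers. Thus condition (ii) fails, and $m_{T^4_N}(2)\leq C_4$ for every $k$.
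\end{example}

\begin{remark}
The last assertion of Theorem \ref{thmB} must exclude small $N$, even if the threshold $N$ is multiplied by a constant depending on $d$. The eigenvalue $0$ of $T^2_4$ satisfies (i) and has multiplicity $6=\frac32N$. The eigenvalue $-1$ of $T^2_5$ does not satisfy (i), and has multiplicity $8=\frac85N$.
\end{remark}

We close with the two bounds stated as Theorems 3 and 4 of \cite{XZZ}. The first is deduced in the same way as there.

\begin{corollary}
Let $\mu_1\geq\cdots\geq\mu_{N^d}$ be the eigenvalues of $T^d_N$, and put $\alpha=\frac1{2\pi}\arccos(1-\frac2d)$. If $k<\alpha^dN^d$ or $k>(1-\alpha^d)N^d$, then $m_{T^d_N}(\mu_k)\leq C_d$.
\end{corollary}

\begin{proof}
We have $1/\alpha\leq\pi d$, so $N^d\leq C_d$ if $N<1/\alpha$. Let $N\geq1/\alpha$. Each of the two arcs of the unit circle on which $|c(z)|>2-\frac4d$ contains at least $2\alpha N-1\geq\alpha N$ points of $U_N$. Hence at least $\alpha^dN^d$ eigenvalues exceed $2(d-2)$, and at least $\alpha^dN^d$ are below $-2(d-2)$. For these eigenvalues condition (ii) fails.
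\end{proof}

\begin{corollary}
Let $h=\lfloor d/p_1\rfloor$. Every eigenvalue of $T^d_N$ has multiplicity at most $C_dN^h$, and some eigenvalue has multiplicity at least $N^h$.
\end{corollary}

\begin{proof}
A nonempty set $J$ in Lemma \ref{key} has at least $p_1$ elements. So for each solution $x$ there is $(z_1,\dots,z_h)\in U_N^h$ such that all coordinates of $x$ lie in $E\cup\bigcup_j(z_jU_M\cup z_j^{-1}U_M)$. This set has at most $(2d+2+2h)M\leq(3d+2)M$ elements, which gives the upper bound. By \eqref{polygon}, the eigenvalue $2(d-hp_1)$ has multiplicity at least $N^h$.
\end{proof}

\end{document}
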